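\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ts}{\tilde\sigma}

\title{Gibbs measures on one-dimensional permutations:\\
the range of the classification by flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give a permutation $\si$ of a locally finite set $X\subset\R$ the formal
energy $\sum_xV(\si(x)-x)$. Biskup and Richthammer proved that the extremal
Gibbs measures are indexed by an integer, the flow, when $V$ is strictly convex
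and superlinear and $X$ is regular and grows linearly. We extend their theorem
to every bounded perturbation of a non-affine convex potential and every
bi-infinite set with $O(t^2\log t)$ points in $[-t,t]$. For $V(x)=\alpha|x|$ it
can fail with $t^2(\log t)^{1+\varepsilon}$ points. For $X=\Z$ and arbitrary
$V$, we show that the classification holds for stationary Gibbs measures if and
only if the set of $\theta$ with $\sum_ke^{\theta k-V(k)}<\infty$ is nonempty
and open. An example shows that stationarity cannot be dropped there.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Fix a locally finite set $X\subset\R$ and a potential $V\colon\R\to\R$, and
weigh a permutation $\si$ of $X$ by $\exp(-\sum_xV(\si x-x))$. The model goes
back to Feynman's description of the Bose gas \cite{Fe}, in which $V$ is
quadratic and long cycles signal condensation. For infinite $X$ the weight is
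only formal, and one studies Gibbs measures instead.

Biskup and Richthammer \cite[Theorem 2.15]{BR} found all of these measures under
two sets of assumptions. The potential is even, strictly convex and obeys a
superlinear growth condition. The set $X$ grows at most linearly, and far out in
both directions it has stretches whose spacings are bounded above and below.
The extremal Gibbs measures are then indexed by the flow, which is the net
number of jumps over a point, and the measure of flow $n$ has $|n|$ infinite
cycles.

\subsection{Main questions}

This leaves three questions.
\begin{enumerate}
\item[(1)] Are strict convexity and superlinear growth needed? The case
$V(x)=\alpha|x|$ is left open in \cite{BR}, and Remark 2.16 there predicts that
decaying perturbations of $V$ are harmless.
\item[(2)] What must be assumed about $X$?
\item[(3)] For $X=\Z$, exactly which potentials give this picture? Betz
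\cite[end of Section 3]{Be} suggested that similar results should hold whenever
$\sum_ke^{-\delta V(k)}<\infty$ for some $\delta\in(0,1)$.
\end{enumerate}
Theorem \ref{thmA} addresses the first two. It gives all conclusions of
\cite[Theorem 2.15]{BR} for bounded perturbations of convex potentials, under a
single divergence condition. No assumption on spacings remains, and the number
of points in $[-t,t]$ may grow like $t^2\log t$. Proposition \ref{propX} shows
that the power of the logarithm cannot be raised.

Theorem \ref{thmB} answers the third question for stationary measures, with no
hypothesis on $V$. In particular, Betz's condition is not sufficient. The
classification fails for $V(k)=|k|^{1/2}$, and for
$V(k)=\alpha|k|+s\log(1+|k|)$ it holds among stationary measures exactly when
$s\le1$.

\subsection{Further related work}

On $\Z^d$, Betz \cite{Be} constructed infinite-volume limits under the condition
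just quoted. Armend\'ariz, Ferrari, Groisman and Leonardi \cite{AFGL} and
Armend\'ariz, Ferrari and Frevenza \cite{AFF} treat perturbative regimes in all
dimensions. Klippel, Taggi and Wu \cite{KTW} study general weights on tori. In
one dimension they obtain long-range order for some heavy-tailed weights, and
they exclude it for others by using common cuts of two permutations.

For permutations of an interval with jumps of size $W$, Fyodorov and Muirhead
\cite{FM} conjectured that cycles live on the scale $W^2$. Zhong \cite{Zh}
proved this for the linear potential. Drogin and Hern\'andez \cite{DH} obtained
the bound $W^3$ for power potentials, by closing a cycle with one swap and
counting preimages.

Several of our tools have earlier sources. The flow, cuts and the energy gain of
a swap come from \cite{BR}. Exchanging two samples along their disagreement
cycles is a standard device; see van den Berg \cite{vdB} and Sheffield
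\cite{Sh}. Section \ref{secU} follows the cycle-closing strategy of \cite{DH},
but resamples two whole trajectories, in the spirit of Karlin and McGregor
\cite{KM}. This lowers the number of preimages from the square of the number of
crossing jumps to its first power. Lemma \ref{lemmatch} is one of the
inequalities for near-perfect matchings developed by Jerrum, Sinclair and Vigoda
\cite{JSV} and by Bez\'akov\'a, \v Stefankovi\v c, Vazirani and Vigoda
\cite{BSVV}. We include its proof and claim no novelty for it.

\subsection{Outline}

Section \ref{secR} states the results, reaching each theorem through a few
lemmas. Section \ref{secP} collects general tools. Sections \ref{secE} and
\ref{secU} prove Theorem \ref{thmA}, Section \ref{secZ} proves Theorem
\ref{thmB}, and Section \ref{secX} constructs the counterexamples.

\section{Definitions and results}\label{secR}

\subsection{Permutations, flow and Gibbs measures}

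Throughout, $X\subset\R$ is locally finite and unbounded in both directions. Let
$X^\star$ be the set of midpoints of consecutive points of $X$. For
$a,b\in X^\star$ let $d(a,b)$ be the number of points of $X$ between them.

A permutation $\si$ of $X$ consists of the jumps $x\to\si x$. Let $F_a^+$ and
$F_a^-$ count the jumps over $a\in X^\star$ to the right and to the left, and
put $N_a=F_a^++F_a^-$. We use the following facts from \cite[Lemmas 2.1, 2.2 and
their proofs]{BR}. If $N_a$ is finite for one $a$, then it is finite for all
$a$, and the \emph{flow} $F=F_a^+-F_a^-$ does not depend on $a$. In that case
each infinite cycle tends to $+\infty$ or $-\infty$ in each time direction, and
$F$ is the number of cycles from $-\infty$ to $+\infty$ minus the number from
$+\infty$ to $-\infty$. If $N_a=\infty$ we set $F=\infty$.

For finite $\La\subset X$ write $\si\sim_\La\eta$ if $\si=\eta$ and
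$\si^{-1}=\eta^{-1}$ on $X\setminus\La$. The specification
$\gamma_\La(\cdot|\eta)$ is the probability measure on
$\{\si:\si\sim_\La\eta\}$ proportional to
\[
\exp\Big(-\sum_{x\in\La\cap\si^{-1}\La}V(\si x-x)\Big).
\]
A probability measure $\mu$ is \emph{Gibbs} if
$\int\gamma_\La(\cdot|\eta)\,\mu(d\eta)=\mu$ for all $\La$. We write $\G$ for
the set of Gibbs measures and $\G_n$ for those with $F=n$ almost surely.

The topology is that of pointwise convergence of $\si$ and $\si^{-1}$, and the
tail field $\mathcal T$ is defined through the coordinates
$(\si x,\si^{-1}x)$. For local events $A$ the function $\gamma_\La(A|\cdot)$ is
continuous \cite[Lemmas 4.7, 4.8]{BR}. Hence weak limits of Gibbs measures, and
of $\gamma_\La(\cdot|\eta)$ as $\La\uparrow X$, are Gibbs.

\subsection{Conditions on the point set and the potential}

For $a\in X^\star$ define
\[
Q(a)=\sum_{u,v\in X:\ u<a<v}e^{-V(v-u)-V(u-v)},\qquad
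r(a)=1+\min_{b\in X^\star}\big(\sqrt{Q(b)}+d(a,b)\big).
\]
We shall see that $r(a)$ bounds the typical number of jumps over $a$. Our two
conditions are:
\begin{itemize}
\item[(C)] $V-U$ is bounded for some convex function $U\colon\R\to\R$.
\item[(R)] $\sum_{a\in X^\star,\,a>0}r(a)^{-2}=\infty$ and
$\sum_{a\in X^\star,\,a<0}r(a)^{-2}=\infty$.
\end{itemize}

\begin{Lem}\label{lemgrowth}
Assume \textup{(C)}. If $U$ is affine, then $\G=\emptyset$. If $U$ is not affine
and $\#(X\cap[-t,t])=O(t^2\log t)$, then \textup{(R)} holds.
\end{Lem}

So (C) and (R) follow from the hypotheses of \cite{BR}.

\subsection{Existence, infinite cycles and classification}

\begin{Lem}\label{lemexist}
Assume \textup{(C)} and \textup{(R)}. Every Gibbs measure has finite flow almost
surely. If $F(\eta)=n\in\Z$ and $\La_m\uparrow X$, then the measures
$\gamma_{\La_m}(\cdot|\eta)$ are tight and their limit points lie in $\G_n$.
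\end{Lem}

\begin{Lem}\label{lemcycles}
Assume \textup{(C)} and \textup{(R)}, and let $\si,\si'$ be independent with
laws in $\G_n$. Almost surely $\si$ has exactly $|n|$ infinite cycles and
$\si^{-1}\si'$ has none.
\end{Lem}

\begin{Thm}\label{thmA}
Assume \textup{(C)} and \textup{(R)}. For every $n\in\Z$:
\begin{enumerate}
\item[(a)] $\G_n$ consists of one measure $\mu_n$;
\item[(b)] $\mu_n$-almost every permutation has exactly $|n|$ infinite cycles;
\item[(c)] $\gamma_{\La_m}(\cdot|\eta)\to\mu_n$ weakly whenever $F(\eta)=n$ and
$\La_m\uparrow X$.
\end{enumerate}
Moreover $\G=\{\sum_nc_n\mu_n:c_n\ge0,\ \sum_nc_n=1\}$.
\end{Thm}

The growth rate in Lemma \ref{lemgrowth} is close to optimal.

\begin{Prop}\label{propX}
Let $\alpha,\varepsilon>0$ and $V(x)=\alpha|x|$. Suppose that $X$ has
$\lfloor t^2\log^{1+\varepsilon}(e+t)\rfloor$ points in each of $(0,t]$ and
$[-t,0)$, for all $t>0$. Then $\G_0\neq\emptyset$, but under every Gibbs measure
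there is almost surely an infinite cycle.
\end{Prop}

\subsection{Arbitrary potentials on the integers}

Now let $X=\Z$ and let $V\colon\Z\to\R$ be any function. Put
\[
w(k)=e^{-V(k)},\qquad \hat w(\theta)=\sum_kw(k)e^{\theta k},\qquad
\Theta=\{\theta\in\R:\hat w(\theta)<\infty\}.
\]
The set $\Theta$ is an interval. For $\theta\in\Theta$ let
$q_\theta(k)=w(k)e^{\theta k}/\hat w(\theta)$. Call a measure \emph{stationary}
if it is invariant under $\si\mapsto\si(\cdot+1)-1$.

\begin{Lem}\label{lemZunique}
For each $n$ there is at most one stationary measure $\mu_n\in\G_n$. If it
exists, it is trivial on $\mathcal T$ and has exactly $|n|$ infinite cycles.
\end{Lem}

\begin{Lem}\label{lemZexist}
For each $\theta\in\Theta$ there is a stationary $\nu\in\G$ with
$\nu(\si0=k)\le2q_\theta(k)$ for all $k$. If $\Theta$ is nonempty and open, then
$\mu_n$ exists for every $n$.
\end{Lem}

\begin{Lem}\label{lemZfinite}
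If a stationary Gibbs measure exists, then $\Theta\ne\emptyset$. If $\Theta$ is
open, then every stationary Gibbs measure has finite flow almost surely.
\end{Lem}

\begin{Lem}\label{lemZslope}
Each $\mu_n$ that exists has a slope $\theta_n\in\Theta$ such that
$\mu_n(\si0=k)\le2q_{\theta_n}(k)$ for all $k$, and $\theta_m<\theta_n$ whenever
$n\ge m+2$. If $\Theta$ is not open and all $\mu_n$ exist, then some stationary
Gibbs measure gives positive probability to $F=\infty$.
\end{Lem}

\begin{Thm}\label{thmB}
Let $X=\Z$ and let $V$ be arbitrary. A stationary Gibbs measure exists if and
only if $\Theta\neq\emptyset$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta$ is nonempty and open;
\item[(ii)] $\mu_n$ exists for every $n\in\Z$, and the stationary Gibbs measures
are exactly the mixtures $\sum_nc_n\mu_n$.
\end{enumerate}
In particular, the conclusions of Theorem \ref{thmA} can hold on $\Z$ only under
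\textup{(i)}.
\end{Thm}

\begin{Ex}
Let $V(k)=\alpha|k|+s\log(1+|k|)$ with $\alpha>0$. Then
$\Theta=(-\alpha,\alpha)$ for $s\le1$ and $\Theta=[-\alpha,\alpha]$ for $s>1$.
For $s>2$ only finitely many $\mu_n$ exist, because Lemma \ref{lemZslope} gives
$|n|\le\E N_a\le2\sum_k|k|(1+|k|)^{-s}$.
\end{Ex}

\begin{Ex}
Let $V$ be even with $\Theta=\{0\}$, for instance $V(k)=|k|^{1/2}$. Then no
$\mu_n$ with $n\ne0$ exists. Otherwise $\mu_{-n}$ would exist by reflection, and
$\theta_{-n},\theta_n$ would be two different points of $\Theta$.
\end{Ex}

One might hope that (i) implies the classification of all Gibbs measures,
stationary or not. This is false.

\begin{Prop}\label{propV}
There is an even $V\colon\Z\to\R$ with $V(k)\ge k^2$, hence $\Theta=\R$, for
which $\G_0$ contains a non-stationary measure. There is another such $V$ with a
Gibbs measure of infinite flow.
\end{Prop}

\begin{Rem}
Two matters are not settled here. We do not know when $\G_n$ is a singleton if
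(R) fails. Nor do we know whether non-stationary Gibbs measures exist for
regular potentials outside (C), such as those in the two examples.
\end{Rem}

\section{Proofs: Preliminary observations}\label{secP}

\subsection{Rearrangements}

Call $\ts$ a \emph{rearrangement} of $\si$ if $\ts=\si\pi$ for a finitely
supported permutation $\pi$, and a \emph{swap} if $\pi$ is a transposition.
Rearrangements change neither the flow nor membership in tail events. Put
\[
W(\ts/\si)=\exp\sum_x\big[V(\si x-x)-V(\ts x-x)\big].
\]

\begin{Lem}\label{lemtransport}
A probability measure is Gibbs if and only if, for all measurable $\varphi\ge0$,
\begin{equation}\label{transport}
\E\sum_{\ts}\varphi(\si,\ts)\,W(\ts/\si)=\E\sum_{\ts}\varphi(\ts,\si),
\end{equation}
where the sums run over the rearrangements of $\si$.
\end{Lem}

\begin{proof}
Let $\pi$ have finite support $S$ and let $f\ge0$. If $\La\supset S\cup\si S$,
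then $\si\pi\sim_\La\si$. So the identity
\begin{equation}\label{quasi}
\E\big[f(\si\pi)W(\si\pi/\si)\big]=\E f(\si)
\end{equation}
holds under $\gamma_\La(\cdot|\eta)$, for $\La\supset S$, once $f$ is multiplied
by $1_{\{\si S\subset\La\}}$. Integrating and letting $\La\uparrow X$ gives
\eqref{quasi} for Gibbs measures. Summing over $\pi$, with
$f(\si)=\varphi(\si\pi^{-1},\si)$, gives \eqref{transport}. Conversely,
\eqref{transport} with
$\varphi(\si,\ts)=f(\ts)\gamma_\La(\{\si\}|\si)1_{\{\ts\sim_\La\si\}}$ is the
Gibbs property.
\end{proof}

Since $W$ is multiplicative, it suffices to check \eqref{quasi} for
transpositions and cylinder events. We use three consequences of the lemma.
\begin{itemize}
\item \emph{Counting.} Suppose each $\si$ has a family of moves, each leading to
a rearrangement with $W\ge1/K$. Then the expected number of moves leaving $\si$
is at most $K$ times the expected number entering $\si$.
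\item \emph{Finite energy.} The rearrangements of the elements of a null set
form a null set.
\item \emph{Conditioning.} Conditioning on an event invariant under
rearrangements preserves the Gibbs property. Given $\si$ off a finite set $S$,
the bijection $\si|_S$ has law proportional to $\prod_{x\in S}e^{-V(\si x-x)}$.
\end{itemize}
All of this applies to independent pairs as well. Also, \eqref{transport} holds
under $\gamma_\La(\cdot|\eta)$ with the sums restricted to $\ts\sim_\La\eta$.

\begin{Lem}\label{lemtwo}
Let $\si,\si'$ be independent with laws $\mu,\mu'\in\G$. If all cycles of
$\si^{-1}\si'$ are almost surely finite, then $\mu=\mu'$.
\end{Lem}

\begin{proof}
Fix a finite set $S$, and let $S'$ be the union of the cycles that meet $S$.
Then $\si S'=\si'S'$. Exchanging $\si$ and $\si'$ on $S'$ rearranges the pair,
keeps the product of the weights, and is an involution. By \eqref{transport} it
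preserves $\mu\otimes\mu'$. Hence $\si|_S$ and $\si'|_S$ have the same law.
\end{proof}

\subsection{Point sets of moderate growth}

\begin{proof}[Proof of Lemma \ref{lemgrowth}]
If $U$ is affine, every swap has $W\ge1/K$ for some constant $K$. Counting gives
$\mu(\si x=y)\le K\mu(\si x=y')$ for all $x,y,y'$ and $\mu\in\G$. This is
impossible, since $X$ is infinite.

If $U$ is not affine, the even convex function $U(t)+U(-t)$ is not constant. So
$V(t)+V(-t)\ge c|t|-C$ for some $c>0$. Put $\varrho(s)=\sum_{x\in X}e^{-c|x-s|}$.
Then $Q(a)\le C\varrho(s)^2$ whenever $s$ lies in the closed gap of $X$ that
contains $a$. The growth assumption gives $\int_t^{2t}\varrho=O(t^2\log t)$. By
Cauchy--Schwarz, $\int_t^{2t}1/\varrho\ge c'/\log t$ for large $t$, and so
$\int_0^\infty1/\varrho=\infty$.

If $\varrho(s)<2$ for arbitrarily large $s$, then $r$ is bounded along a
sequence tending to $+\infty$, and the first sum in (R) diverges. Otherwise let
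$A_R=\{s>0:R\le\varrho(s)<2R\}$ for $R=2,4,8,\dots$, so that
$\sum_R|A_R|/R=\infty$.

Cut $(0,\infty)$ into intervals containing $R/2$ points of $X$ each. If
$s_0<s<s_1$ lie in one interval and $s_0,s_1\in A_R$, then
\[
\varrho(s)\le R/2+2Re^{-c(s-s_0)}+2Re^{-c(s_1-s)}.
\]
This is less than $R$ when $s$ is farther than $c^{-1}\log8$ from both $s_0$ and
$s_1$. So each interval meets $A_R$ in bounded measure, and at least $|A_R|/C$
intervals meet $A_R$. Each of them supplies $R/2$ points $a\in X^\star$ with
$r(a)\le C'R$. Therefore
\[
\sum_{a>0}r(a)^{-2}\ge c''\sum_RR^{-2}\,\#\{a>0:r(a)\le C'R\}
\ge\frac{c''}{2C}\sum_R\frac{|A_R|}{R}=\infty .
\]
The negative half-line is treated in the same way.
\end{proof}

\section{Proofs: Existence}\label{secE}

In this section and the next, $|V-U|\le c_0$ and $K=e^{4c_0}$. Constants $C$
depend only on $V$ and $n$. In this section we use (R) only through its
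consequence
\begin{equation}\label{weakR}
r<\infty,\qquad
\liminf_{b\to+\infty}\frac{r(b)}{d(a,b)}=\liminf_{b\to-\infty}\frac{r(b)}{d(a,b)}=0 .
\end{equation}

\subsection{Energy estimates and finiteness of the flow}

For $x<x'$ and $y<y'$ put
\[
\Delta=U(y'-x)+U(y-x')-U(y-x)-U(y'-x').
\]
This is an additive function of the rectangle $[x,x']\times[y,y']$. It is
nonnegative by convexity, and hence monotone under inclusion. Call the jumps
$x\to y'$, $x'\to y$ an \emph{inversion}. The swap that replaces them by
$x\to y$, $x'\to y'$ has
\begin{equation}\label{swap1}
W\ge e^{\Delta}/K\ge1/K .
\end{equation}
If $u=\max(x,y)$ is less than $v=\min(x',y')$, comparison with the square
$[u,v]^2$ gives
\begin{equation}\label{swap2}
W\ge C^{-1}e^{V(v-u)+V(u-v)} .
\end{equation}

\begin{Lem}\label{lemN}
Every $\mu\in\G$ has finite flow almost surely. Under $\mu\in\G_n$,
\begin{equation}\label{Nbound}
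\E N_a^2\le Cr(a)^2 .
\end{equation}
The same bound holds under $\gamma_\La(\cdot|\eta)$ if $F(\eta)=n$ and $\La$ is
large enough, depending on $a$ and $\eta$.
\end{Lem}

\begin{proof}
Choose $b$ with $Q(b)<\infty$. A right jump and a left jump over $b$ form an
inversion. Swapping them leaves one jump entirely to the left of $b$, with right
end $u$, and one entirely to the right, with left end $v$. Each point is an end
of at most two jumps. So \eqref{swap2} and \eqref{transport}, with
$\varphi=1/W$ on these moves, give
\begin{equation}\label{FF}
\E[F_b^+F_b^-]\le CQ(b).
\end{equation}
This also holds under $\gamma_\La(\cdot|\eta)$ when $\La$ contains both ends of
all jumps of $\eta$ over $b$, since then all the swaps take place inside $\La$.

Suppose $F_b^+=\infty$ with positive probability. One swap makes $F_b^-\ge1$ and
keeps $F_b^+=\infty$. By finite energy this contradicts \eqref{FF}. The same
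goes for $F_b^-$, so the flow is finite.

If $F=n$, then $N_b=|n|+2\min(F_b^+,F_b^-)\le|n|+2(F_b^+F_b^-)^{1/2}$. Also
$N_a\le N_b+2d(a,b)$. Choosing the $b$ that defines $r(a)$ gives \eqref{Nbound}.
\end{proof}

\subsection{Tightness}

\begin{proof}[Proof of Lemma \ref{lemexist}]
The first statement is in Lemma \ref{lemN}. Fix $a\neq b$ in $X^\star$ and work
under $\gamma_{\La_m}(\cdot|\eta)$ with $m$ large. Let $L$ count the jumps over
both $a$ and $b$. Let $M$ count the $x$ such that $x$ and $\si x$ both lie
between $a$ and $b$. Then $M\ge d(a,b)-N_a-N_b$.

A jump counted by $L$ and one counted by $M$ form an inversion. After the swap,
one of the two new jumps passes over $a$ and the other over $b$. Counting with
\eqref{swap1} gives $\E[LM]\le K\E[N_aN_b]\le Cr(a)r(b)$. Hence
\[
\PP(L\ge1)\le\PP\Big(N_a+N_b>\frac{d(a,b)}2\Big)+\frac{2\E[LM]}{d(a,b)}
\le\frac{Cr(a)r(b)}{d(a,b)} .
\]
By \eqref{weakR}, for every $a$ and $\varepsilon>0$ there is a bounded interval
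$J$ which, for all large $m$, contains all jumps over $a$ with probability at
least $1-\varepsilon$.

A jump from or to $x$, other than $x\to x$, passes over one of the two points of
$X^\star$ adjacent to $x$. So the laws of each $\si x$ and $\si^{-1}x$ are
tight. The set of permutations for which every $\si x$ and $\si^{-1}x$ lies in a
prescribed finite set is compact, so the sequence is tight.

Let $\mu$ be a limit point; it is Gibbs. For a bounded interval $J'\supset J$,
the net number of jumps over $a$ contained in $J'$ is a local function. It
equals $n$ with $\mu$-probability at least $1-\varepsilon$. As $J'\uparrow\R$ it
converges to $F$, because $N_a<\infty$ almost surely. Thus $\mu(F=n)=1$.
\end{proof}

\section{Proofs: Infinite cycles and uniqueness}\label{secU}

Let $\si,\si'$ be independent with laws in $\G_n$, and let $\rho$ denote either
$\si$ or $\si^{-1}\si'$. In this section $N_a$ and $F_a^\pm$ refer to $\rho$.
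The number of jumps over $a$ is subadditive under composition, so
$\E N_a\le Cr(a)$ in both cases. The flow
$\sum_x(1_{\{\rho x>a\}}-1_{\{x>a\}})$ is additive under composition, so
$\si^{-1}\si'$ has flow zero.

\subsection{Resampling two trajectories}

\begin{Lem}\label{lemparity}
Let $Y_0,\dots,Y_\tau$ be two-point subsets of $X$ such that
$Y_0,\dots,Y_{\tau-1}$ are disjoint, with union $S$. Let $B$ be the intersection
of $\{\rho Y_t=Y_{t+1}\text{ for all }t<\tau\}$ with an event determined by
$\rho$ off $S$. Then
\[
\PP(B,\ \rho^\tau\text{ reverses the order of }Y_0)\le
K\,\PP(B,\ \rho^\tau\text{ preserves the order of }Y_0).
\]
\end{Lem}

\begin{proof}
If $\rho=\si$, condition on $\si$ off $S$ and on the sets $\si Y_t$, $t<\tau$.
If $\rho=\si^{-1}\si'$, condition on $\si'$ off $S$, on $\si$ off
$Y_1\cup\dots\cup Y_\tau$, and on the sets $\si'Y_t$ and $\si Y_{t+1}$,
$t<\tau$. In both cases this determines whether $B$ occurs.

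On $B$, the map $\rho^\tau|_{Y_0}$ is then a composition of $\tau$ or $2\tau$
independent bijections between two-point sets. By \eqref{swap1}, the $i$th of
them reverses the order with a probability $p_i\le K/(K+1)$. Every factor
$1-2p_i$ lies in $[-\frac{K-1}{K+1},1]$, and hence so does their product. The
composition therefore reverses the order with probability
$\frac12(1-\prod_i(1-2p_i))\le K/(K+1)$.
\end{proof}

The point of the lemma is that the bound does not depend on $\tau$.

\subsection{Closing a cycle}

\begin{Lem}\label{lemsequence}
For $\lambda\ge1$ and $o\in X$ there are points $o<a_1<a_2<\cdots$ of $X^\star$
with
\[
d(a_k,a_{k+1})\ge\lambda\big(r(a_k)+r(a_{k+1})\big),\qquad
\sum_k\frac1{r(a_k)}=\infty .
\]
\end{Lem}

\begin{proof}
For $j=0,1,\dots$ in turn, select a maximal family of points $a>o$ with
$2^j\le r(a)<2^{j+1}$, subject to $d(a,a')\ge\lambda(r(a)+r(a'))$ for all
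distinct selected points. By maximality, each $a>o$ has a selected $a'$ with
$r(a')<2r(a)$ and $d(a,a')<3\lambda r(a)$. Hence
\[
\infty=\sum_{a>o}r(a)^{-2}\le\sum_{a'}\sum_{i\in\Z}
\max\Big(\frac{r(a')}2,\frac{|i|}{3\lambda}\Big)^{-2}
\le C\lambda\sum_{a'}\frac1{r(a')} .\qedhere
\]
\end{proof}

\begin{Lem}\label{lemleft}
Almost surely no infinite cycle of $\rho$ has a leftmost or a rightmost point.
\end{Lem}

\begin{proof}
By symmetry we consider leftmost points. Let $A$ be the event that the cycle of
$o\in X$ is infinite and has leftmost point $o$. Suppose $\delta=\PP(A)>0$. For
$a>o$ in $X^\star$, let $e_a$ be the first point to the right of $a$ on the
forward orbit of $o$, if there is one.

\emph{Step 1: the orbit rarely overshoots.} We claim that for $o<a<b$,
\begin{equation}\label{overshoot}
\PP(e_a\text{ exists and }e_a>b)\le C\,\frac{r(a)+r(b)}{d(a,b)} .
\end{equation}
Let $M$ count the $x'\in(a,b)$ with $\rho x'\in(a,b)$. For $x<a$ let $B_x$ be
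the event that the forward orbit of $o$ reaches $x$ before it visits
$(a,\infty)$. Apply Lemma \ref{lemparity} with $\tau=1$, $Y_0=\{x,x'\}$,
$Y_1=\{y,y'\}$ and the event $B_x$, where $x',y\in(a,b)$ and $y'>b$. Then sum
over $x,x',y,y'$. At most one $x$ satisfies both $B_x$ and $\rho x>a$, so
\[
\E[M;\ e_a>b]\le K\,\E F_b^+\le Cr(b).
\]
Since $M\ge d(a,b)-N_a-N_b$, Markov's inequality gives \eqref{overshoot}.

\emph{Step 2: two strands that pass each other.} Take $a_k$ from Lemma
\ref{lemsequence} and write $(a,a',b)=(a_k,a_{k+1},a_{k+2})$. Put
\[
A_k=A\cap\{e_a<a'\}\cap\{e_{a'}<b\}\cap\{F_b^-\le\lambda r(b)\}.
\]
By Step 1, $\PP(A_k)\ge\delta-C/\lambda$. Fix $\lambda$ so that this is at least
$\delta/2$ for all $k$.

On $A_k$ let $u=e_a$, and let $v$ be the first point to the right of $b$ on the
\emph{backward} orbit of $o$. Then $a<u<b<v$, and both $\rho u$ and $\rho v$ are
less than $b$. Put $Y_t=\{\rho^tu,\rho^tv\}$. Let $\tau$ be the first $t\ge1$
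for which $Y_t$ contains $o$ or a point to the right of $b$.

The forward orbit of $v$ stays to the left of $b$ until it reaches $o$, so
$\tau$ is finite. The cycle is infinite, so $Y_0,\dots,Y_{\tau-1}$ are disjoint.
Their union $S$ avoids the path from $o$ to $u$, except for $u$, and it avoids
the path from $\rho^\tau v$ to $o$. At time $\tau$, either
$\rho^\tau v<b<\rho^\tau u$, or $\rho^\tau v=o<\rho^\tau u$ because $o$ is
leftmost. In both cases $\rho^\tau$ reverses the order of $Y_0$.

\emph{Step 3: resampling.} Fix $v$ and a sequence $Y=(Y_0,\dots,Y_\tau)$. Let
$B(v,Y)$ be the set of permutations that map $Y_t$ onto $Y_{t+1}$ for all
$t<\tau$ and agree off $S$ with some element of $A_k$ that has the data $v,Y$.
Every permutation in $B(v,Y)$ has the following properties.
\begin{itemize}
\item It has $e_a=u$. So $Y$ can be read off from the permutation and $v$, and
for fixed $v$ the sets $B(v,Y)$ are disjoint.
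\item It has $\rho v<b$ and $F_b^-\le\lambda r(b)$. Indeed, $v$ is the only
point of $S$ to the right of $b$, and $Y_1$ lies to the left of $b$.
\item If $\rho^\tau$ preserves the order of $Y_0$, then $u$ is carried to the
lower point of $Y_\tau$, from which the unchanged path leads to $o$. The cycle
of $o$ is then finite and its maximum lies in $(a,b)$. Call this last event
$D_k$.
\end{itemize}
Apply Lemma \ref{lemparity} to each $B(v,Y)$ and sum. A permutation is counted
at most once for each of its left jumps $v\to\rho v$ over $b$. Therefore
\[
\delta/2\le\PP(A_k)\le K\lambda\,r(a_{k+2})\,\PP(D_k).
\]
At most two of the events $D_k$ occur together. So
$\sum_k1/r(a_{k+2})\le4K\lambda/\delta$, contrary to Lemma \ref{lemsequence}.
\end{proof}

\subsection{Classification of Gibbs measures}

\begin{proof}[Proof of Lemma \ref{lemcycles}]
By Lemma \ref{lemleft}, every infinite cycle of $\rho$ runs from $-\infty$ to
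$+\infty$ or from $+\infty$ to $-\infty$. Suppose both kinds occur. Swapping the
images of a point on each of two such cycles creates a cycle from $+\infty$ to
$+\infty$. This swap of $\rho$ is a swap of $\si$ or of $\si'$. By finite energy
and Lemma \ref{lemleft}, both kinds almost surely do not occur together. So the
number of infinite cycles of $\rho$ is the absolute value of its flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The map that moves each point $n$ places along $X$ has flow $n$, so
$\G_n\ne\emptyset$ by Lemma \ref{lemexist}. Lemmas \ref{lemcycles} and
\ref{lemtwo} give (a) and (b). Part (c) follows from (a) and Lemma
\ref{lemexist}. Finally, every Gibbs measure has finite flow, and conditioning
it on $F=n$ gives an element of $\G_n$.
\end{proof}

\section{Proofs: Stationary measures on the integers}\label{secZ}

In this section $X=\Z$ and $V$ is arbitrary.

\subsection{Regular points and uniqueness}

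Let $\si$ have flow $n$. Call $a\in\Z$ \emph{$\ell$-regular} for $\si$ if $\si$
maps $(-\infty,a]$ onto $(-\infty,a+n]$ and $\si x=x+n$ for
$a-\ell<x\le a+\ell$. This is a variant of the cuts of \cite{BR}.

\begin{Lem}\label{lemregular}
Let $\si,\si'$ be independent with stationary laws in $\G_m$ and $\G_n$. For
every $\ell$, the points that are $\ell$-regular for both almost surely have
positive density on each half-line.
\end{Lem}

\begin{proof}
Rearrange $\si$ to be increasing on a large interval $I$ around $0$. For $I$
large, $\si$ sends points left of $I$ into $(-\infty,m-\ell]$ and points right
of $I$ into $(m+\ell,\infty)$. Since the flow is $m$, the sets
$I\cap(-\infty,0]$ and $\si I\cap(-\infty,m]$ have the same size. So $0$ becomes
$\ell$-regular. The same can be done for $\si'$.

By the ergodic theorem the density exists, and it equals the conditional
probability, given the invariant field, that $0$ is regular for both. Hence the
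event that $0$ is regular and the density is zero is null. Rearrangements do not
change the density, so finite energy shows that it is almost surely positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemZunique}]
Take $m=n$ and $\ell=|n|$. At a common regular point $a$, the permutation
$\si^{-1}\si'$ preserves $(-\infty,a]$. So all its cycles are finite, and Lemma
\ref{lemtwo} gives uniqueness. The same argument applies to $\mu_n$ and its
conditioning on a tail event, which is Gibbs and absolutely continuous with
respect to $\mu_n$. This gives tail triviality. Finally, exactly $|n|$ jumps
pass over $a+\frac12$ when $a$ is regular, all in one direction. So there are
exactly $|n|$ infinite cycles.
\end{proof}

\subsection{An inequality for matchings}

Let $A,B$ be finite sets of equal size with positive weights $w(x,y)$. Let $Z$
be the total weight of the perfect matchings between them. Let $Z\,G(x,y)$ be
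the total weight of the matchings that miss exactly $x\in A$ and $y\in B$. Thus
$x$ is matched to $y$ with probability $w(x,y)G(x,y)$.

\begin{Lem}\label{lemmatch}
For all $x,z\in A$ and $y\in B$,
\begin{equation}\label{match}
G(x,y)\sum_uw(x,u)G(z,u)\le2G(z,y).
\end{equation}
\end{Lem}

\begin{proof}
For $x=z$ the sum equals $1$. Otherwise, $Z^2$ times the left side is the weight
of the triples formed by an edge $(x,u)$, a matching $M$ missing $x,y$, and a
matching $M'$ missing $z,u$. Follow the path from $z$ that uses edges of $M$ and
$M'$ alternately. It ends at $u$ or at $x$. Exchange $M$ and $M'$ along it. Then
add the edge $(x,u)$ to $M$ in the first case and to $M'$ in the second.

We obtain a matching missing $z,y$ and a perfect matching, with the same total
weight. In each of the two cases the map is injective, since $u$ is recovered as
the partner of $x$.
\end{proof}

For $\mu\in\G$ put
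\[
p(x,y)=\mu(\si x=y\mid\mathcal T),\qquad G(x,y)=p(x,y)/w(y-x).
\]
Almost surely $p$ is doubly stochastic, and it is strictly positive by finite
energy. By backward martingale convergence, $p(x,y)$ is the limit of
$\gamma_\La(\si x=y|\cdot)$ along $\La=[-m,m]\cap\Z$. So by Fatou's lemma, $G$
almost surely satisfies \eqref{match} with $w(x,u)=w(u-x)$, for all
$x,y,z\in\Z$.

\subsection{Existence}

\begin{proof}[Proof of Lemma \ref{lemZexist}]
\emph{Step 1: periodic measures.} Let $\Pi_{L,\theta}$ be the law on
permutations with $\si(x+L)=\si x+L$ that is proportional to
$\prod_{x=1}^Lq_\theta(\si x-x)$. It is stationary. Modulo $L$, it is the random
matching whose weights are the periodization of $q_\theta$, and these weights
have row sums $1$. Sum \eqref{match} over $z$. Since $\sum_zG(z,u)$ does not
depend on $u$, we get $G\le2$, that is,
\begin{equation}\label{torus}
\Pi_{L,\theta}(\si x=x+k)\le2q_\theta(k).
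\end{equation}
So the measures are tight as $L\to\infty$. For a given transposition and
cylinder event, \eqref{quasi} holds under $\Pi_{L,\theta}$ once $L$ is large:
perform the swap periodically, and note that the factors $e^{\theta k}$ cancel.
Hence every limit point is a stationary Gibbs measure obeying \eqref{torus}.

\emph{Step 2: fixing the mean flow.} Now let $\Theta$ be nonempty and open. The
flow of a periodic permutation is $L^{-1}\sum_{x=1}^L(\si x-x)$. Its mean
$f_L(\theta)$ is continuous in $\theta$. By \eqref{torus}, for every integer
$R$,
\[
f_L(\theta)\ge R-2\sum_{k\le R}(R-k)q_\theta(k).
\]
As $\theta\uparrow\sup\Theta$ we have $e^{-\theta R}\hat w(\theta)\to\infty$,
because $\sup\Theta\notin\Theta$. Meanwhile
$\sum_{k\le R}(R-k)w(k)e^{\theta(k-R)}$ stays bounded. So
$f_L(\theta)\to\infty$ uniformly in $L$. Likewise $f_L(\theta)\to-\infty$ as
$\theta\downarrow\inf\Theta$.

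Given $n$, we can therefore choose $\theta(L)$ in a compact set
$J\subset\Theta$ with $f_L(\theta(L))=n$. Note that
$\sum_k|k|\sup_{\theta\in J}q_\theta(k)<\infty$. As in Step 1,
$\Pi_L=\Pi_{L,\theta(L)}$ converges along a subsequence to a stationary
$\nu\in\G$. By \eqref{torus}, $F$ is approximated in $L^1$ by local functions,
uniformly in $L$. So the law of $F$ converges, and under $\nu$ the flow is
finite with mean $n$.

\emph{Step 3: no value is skipped.} We show that if $\nu$ charges the flows $m$
and $m'\ge m+2$, then it charges $m+1$. It follows that $\nu(F=n)>0$, and
conditioning on $F=n$ gives $\mu_n$.

Let $\si,\si'$ be independent with law $\Pi_L$, and let $\rho=\si^{-1}\si'$. By
\eqref{torus} there are $c,R>0$ such that the following has probability at least
$c$ for all large $L$ in the subsequence: $F(\si)=m$, $F(\si')=m'$, and
$x,\si'x,\rho x\in[-R,R]$ whenever $x\to\rho x$ passes over $\frac12$. Assume
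this event, and let $L>2R$.

The winding number of a cycle of $\rho$ modulo $L$ is $L^{-1}\sum(\rho x-x)$,
summed over the cycle. These numbers add up to $m'-m>0$. So some orbit $(x_t)$
satisfies $x_{t+h}=x_t+\omega L$ with $\omega\ge1$, where $h$ is its period
modulo $L$. Choose $t_0$ with $x_{t_0}\le0<x_{t_0+1}$. Let $t_1$ be the first
$t>t_0$ with $x_{t+1}>L$. Then $t_1\le t_0+h$, and both $u=x_{t_0}$ and
$v=x_{t_1}-L$ lie in $[-R,0]$.

Swap the $\si'$-images of $u$ and $v$ periodically, doing nothing if $u=v$. This
keeps the flows and changes the weight by a factor at least $c(R)>0$. Afterwards
$x_{t_0+1},\dots,x_{t_1}$ form a cycle modulo $L$ with winding number $1$.

Now exchange $\si$ and $\si'$ on this cycle. The product of the weights is
unchanged. Since $\si'=\si\rho$, the sum of $\si'x-\si x$ over the cycle is $L$,
so the flow of $\si$ becomes $m+1$. The cycle is the one through $v$, so the
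whole operation can be undone given $(u,v)$. Hence
$\Pi_L(F=m+1)\ge c\,c(R)/(R+1)^2$, as required.
\end{proof}

Step 1 applies without change on $\Z^d$. There it yields a stationary Gibbs
measure whenever $\sum_ke^{-V(k)}<\infty$, which is weaker than the condition in
\cite{Be}.

\subsection{Finiteness of the flow}

\begin{proof}[Proof of Lemma \ref{lemZfinite}]
Let $\mu\in\G$ be stationary. Then $p$ is a stationary random array.

\emph{Step 1: a kernel that dominates $p$.} For $b\colon\Z\to(0,\infty)$ put
\[
s(x)=\sum_uw(u-x)b(u),\qquad \bar p(x,y)=\frac{w(y-x)b(y)}{s(x)} .
\]
By \eqref{match}, the function $b=G(0,\cdot)$ satisfies
\begin{equation}\label{gauge}
G(x,y)s(x)\le2b(y)\quad\text{for all }x,y,\qquad\text{that is,}\qquad p\le2\bar p .
\end{equation}
This is a closed, shift-invariant condition on $p$ and the ratios
$h(y)=b(y+1)/b(y)$. Taking $x=y$ in it gives
\[
\tfrac12w(-1)G(y+1,y+1)\le h(y)\le\frac2{w(1)G(y,y)} .
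\]
So the Ces\`aro averages of the laws of the shifts of $(p,h)$ are tight, with
all coordinates in $(0,\infty)$. A limit point is a stationary law for $(p,h)$
under which $p$ has its original distribution and \eqref{gauge} holds. We pass
to an ergodic component of this law.

\emph{Step 2: $\log\bar p$ is integrable.} Fix $k$ and let
$p_k(x,y)=p(x+k,y+k)$. Put
\[
D(x,y)=\log\frac{\bar p(x+k,y+k)}{\bar p(x,y)}
=\log\frac{b(y+k)}{b(y)}-\log\frac{s(x+k)}{s(x)} .
\]
Write $\langle f\rangle=\E\sum_yp(0,y)f(0,y)$, and define $\langle f\rangle_k$
in the same way with $p_k$. By \eqref{gauge}, $\langle e^D\rangle\le2$ and
$\langle e^{-D}\rangle_k\le2$. Hence $\langle D^+\rangle\le2$ and
$\langle D^-\rangle_k\le2$.

Truncate each of the two terms on the right side of the definition of $D$ to
$[-T,T]$, and call their difference $D_T$. Then $D_T^\pm\le D^\pm$ and
$D_T\to D$ as $T\to\infty$. Now $D_T$ is a bounded stationary function of $y$
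minus one of $x$, and both $p$ and $p_k$ are stationary and doubly stochastic.
Therefore $\langle D_T\rangle=\langle D_T\rangle_k$, and
\[
\langle D_T^-\rangle=\langle D_T^+\rangle-\langle D_T\rangle_k
\le\langle D^+\rangle+\langle D^-\rangle_k\le4 .
\]
By Fatou's lemma, $\langle D^-\rangle\le4$.

Fix $y$ and put $\xi_k=-\log\bar p(k,k+y)\ge0$. We have shown that
$\E[p(0,y)(\xi_k-\xi_0)^+]\le4$ for every $k$. Average over $k$ and use
convexity, the ergodic theorem and Fatou's lemma. This gives
$\E[p(0,y)(\E\xi_0-\xi_0)^+]\le4$. Since $p(0,y)>0$, we get $\E\xi_0<\infty$.

\emph{Step 3: conclusion.} The cases $y=0,1$ show that $\log h(0)$ and
$\log(s(0)/b(0))$ are integrable. Call their means $\theta$ and $\kappa$. Then
$\E\log\bar p(0,y)=-V(y)+\theta y-\kappa$. By Jensen's inequality,
\[
e^{-\kappa}\hat w(\theta)\le\sum_y\E\bar p(0,y)=1 .
\]
So $\theta\in\Theta$.

By the ergodic theorem, $\log b(y)=\theta y+o(|y|)$ and
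$\log s(x)=\theta x+o(|x|)$. So \eqref{gauge} gives
\[
p(x,y)\le2w(y-x)\,e^{\theta(y-x)+o(|x|+|y|)} .
\]
If $\Theta$ is open, then $w(k)e^{\theta k}$ decays exponentially in $|k|$, and
the right side is summable over $x,y$ on opposite sides of $\frac12$. This holds
in almost every ergodic component. Thus $\E[N_{1/2}\mid\mathcal T]<\infty$
$\mu$-almost surely.
\end{proof}

\subsection{Slopes and classification}

\begin{proof}[Proof of Lemma \ref{lemZslope}]
\emph{Step 1: the slopes.} The measure $\mu_n$ is stationary and tail trivial,
so $G(x,y)=g_n(y-x)$ is deterministic. Put $s_n(k)=\sum_uw(u)g_n(u+k)$, so that
$s_n(0)=1$. Inequality \eqref{match} becomes the first of
\begin{equation}\label{super}
g_n(j)s_n(k)\le2g_n(j+k),\qquad s_n(j)s_n(k)\le2s_n(j+k).
\end{equation}
The second follows on replacing $j$ by $j+u$ and summing against $w(u)$. By
Fekete's lemma,
\begin{equation}\label{fekete}
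\theta_n=\sup_{k\ge1}\frac1k\log\frac{s_n(k)}2,\qquad
\theta_n'=\inf_{k\ge1}\Big(-\frac1k\log\frac{s_n(-k)}2\Big)
\end{equation}
are also the limits as $k\to\infty$. Since $s_n(k)s_n(-k)\le2$, we have
$\theta_n\le\theta'_n$, and both are finite.

Next, $w(0)g_n(k)\le s_n(k)\le2g_n(k)/g_n(0)$, so
$\log g_n(k)=\theta_nk+o(k)$ as $k\to\infty$. Write the first inequality in
\eqref{super} as
\[
g_n(j)\sum_uw(u)\frac{g_n(k+u)}{g_n(k+j)}\le2 .
\]
Average over $1\le k\le N$. For each $u$, the arithmetic mean of the ratios is
at least their geometric mean, which tends to $e^{\theta_n(u-j)}$. By Fatou's
lemma, $g_n(j)\hat w(\theta_n)\le2e^{\theta_nj}$. So $\theta_n\in\Theta$ and
$\mu_n(\si0=j)\le2q_{\theta_n}(j)$.

\emph{Step 2: strict monotonicity.} Let $\mu_m$ and $\mu_n$ exist, with
$\ell=n-m\ge2$. We claim that
\begin{equation}\label{strict}
\theta'_m<\theta_n .
\end{equation}
By \eqref{fekete}, $s_m(-j)s_n(j)\le4e^{(\theta_n-\theta_m')j}$ for $j\ge1$. So
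it suffices to show that the left side is unbounded.

Let $\si,\si'$ be independent with laws $\mu_m,\mu_n$, and let
$\rho=\si^{-1}\si'$. Call $a$ regular if it is $\ell$-regular for both. The only
jumps of $\rho$ over $a+\frac12$ are then $x\to x+\ell$ for $a-\ell<x\le a$. So
these $\ell$ points lie on $\ell$ different infinite orbits. Each has its past
in $(-\infty,a]$ and its future in $(a,\infty)$.

Suppose that $0$, $a$ and $k$ are regular, with $\ell\le a\le k-\ell$. The orbit
$x_t=\rho^t0$ first visits a point $u=x_i\in(a-\ell,a]$ and later a point
$j=x_{i'}\in(k-\ell,k]$, where $0<i<i'$. Let $v$ be the least point of
$(a-\ell,a]$ other than $u$. Define rearrangements by
\begin{align*}
\ts x_t&=\si'x_t\quad(0\le t<i'), & \ts j&=\si0=m,\\
\ts'x_t&=\si x_t\quad(0<t\le i'), & \ts'0&=\si'j=j+n,
\end{align*}
leaving all other values unchanged. These are permutations because
$\si'x_t=\si x_{t+1}$. Finally, obtain $\hat\si$ from $\ts'$ by swapping the
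images $u+m$ and $v+n$ of $u$ and $v$.

The move $(\si,\si')\mapsto(\ts,\hat\si)$ multiplies the product of the weights
by at least $c\,w(m-j)w(j+n)$, where $c>0$ depends only on $V,m,n$. Under
$\ts^{-1}\hat\si$, the backward orbit of $0$ consists of $x_1,\dots,x_{i-1}$,
then $v$, then the $\rho$-past of $v$. Its maximum lies in $(a-\ell,a]$. So
$(\ts,\hat\si)$ leaves at most $\ell^3$ choices for $(a,u,v)$. Given these and
$j$, we recover $\ts'$, then $x_0,\dots,x_{i'}$ as the backward orbit of $0$
under $\ts^{-1}\ts'$, and then $(\si,\si')$.

The new pair lies in the event $\{\si j=m,\ \si'0=j+n\}$, which has probability
\[
w(m-j)g_m(m-j)\,w(j+n)g_n(j+n)\le C\,w(m-j)w(j+n)\,s_m(-j)s_n(j).
\]
Counting moves for each $j$ and summing gives
\[
\E\big[\#\{\text{regular }a\in[\ell,k-\ell]\};\ 0\text{ and }k\text{ regular}\big]
\le C\sum_{k-\ell<j\le k}s_m(-j)s_n(j).
\]
By Lemma \ref{lemregular} and Fatou's lemma, the average of the left side over
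$k\le N$ tends to infinity with $N$. This proves \eqref{strict}, and with it
$\theta_m<\theta_n$.

\emph{Step 3: an endpoint of $\Theta$.} Suppose that $\Theta$ is not open and
all $\mu_n$ exist. After a reflection we may assume that $\Theta$ has a largest
element $\theta_*$. For $n\ge2$ we have $\theta_n\in[\theta_0,\theta_*]$, so
\[
\mu_n(\si0=k)\le2w(k)\big(e^{\theta_0k}+e^{\theta_*k}\big)/w(0).
\]
The right side is summable. So along a subsequence with $n\to\infty$, $\mu_n$
converges to a stationary $\nu\in\G$.

Suppose $\nu$ has finite flow almost surely. Then $\nu\ge c\mu_m$ for some $m$
and $c>0$. By Fatou's lemma, $\liminf_ns_n(-k)\ge c\,s_m(-k)$ along the
subsequence, for each $k\ge1$. So \eqref{fekete} gives
\[
\limsup_n\theta_n'\le-\frac1k\log\frac{c\,s_m(-k)}2\longrightarrow\theta_m'
\qquad(k\to\infty).
\]
But \eqref{strict} gives $\theta_n'>\theta'_{m+2}>\theta_m'$ for $n\ge m+4$.
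This contradiction shows that $\nu(F=\infty)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The existence criterion follows from Lemmas \ref{lemZexist} and
\ref{lemZfinite}. These lemmas, Lemma \ref{lemZunique} and conditioning on $F$
show that (i) implies (ii). Under (ii), $\Theta$ is nonempty by Lemma
\ref{lemZfinite} and open by Lemma \ref{lemZslope}. Finally, if $\G_n$ is a
singleton, then its element is stationary. So the conclusions of Theorem
\ref{thmA} imply (ii).
\end{proof}

\section{Proofs: Counterexamples}\label{secX}

\begin{proof}[Proof of Proposition \ref{propX}]
Here $r(b)=O(|b|\log^{1+\varepsilon}|b|)$, so \eqref{weakR} holds and Section
\ref{secE} shows that $\G_0\ne\emptyset$.

Let $\mu\in\G$, fix $o\in X$ with $o>0$, and put $n(y)=\#(X\cap[y,y+1])$. Let
$D_y$ be the event that the cycle of $o$ is finite with maximum $y$. For $y>o$,
$\si\in D_y$ and $u,v\in X\cap[y,y+1]$, consider the rearrangement
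$\ts=(y\ v)\,\si\,(y\ u)$. At most four ends of jumps are moved, each by at most
$1$, so $W\ge e^{-4\alpha}$. Under $\ts$, the forward orbit of $o$ first enters
$[y,\infty)$ at $v$, and the backward orbit does so at $u$. Hence $\ts$ and $y$
determine $u$, $v$ and $\si$. Counting gives $\mu(D_y)\le e^{4\alpha}/n(y)^2$.

For $y=o$, use $\ts=\si\,(o\ u)$ alone. The backward orbit of $o$ first returns
to $[o,\infty)$ at $u$, so $\mu(D_o)\le e^{2\alpha}/n(o)$. Thus
\[
\mu(\text{the cycle of }o\text{ is finite})\le\frac{e^{2\alpha}}{n(o)}
+e^{4\alpha}\sum_{y>o}\frac1{n(y)^2}.
\]
Since $n(y)\asymp y\log^{1+\varepsilon}y$, the series is comparable to
$\int_o^\infty dt/(t\log^{1+\varepsilon}t)$ for large $o$. So the right side
tends to $0$ as $o\to\infty$, and an infinite cycle exists almost surely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propV}]
View a permutation as a perfect matching between two copies of $\Z$, the sources
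and the targets. List all vertices in order of absolute value. At stage $j\ge1$
take the first unmatched vertex $p_j$, so that $|p_j|\le j$. Match it to the
vertex $f_j$ of the other copy at position $10^j$ if $p_j\ge0$, and at $-10^j$
otherwise. This defines a permutation $\eta$, and every vertex is either some
$p_j$ or some $f_j$. With $d_j=|f_j-p_j|$ put
\[
V(k)=\begin{cases}k^2,&|k|\in\{d_1,d_2,\dots\},\\ k^4,&\text{otherwise.}\end{cases}
\]
Set $c(p_j)=p_j^4$ and $c(f_j)=-p_j^4-d_j^2$, so that $c(f_j)\ge-Cf_j^2$. For a
source $x$ and a target $y$ let
\[
q(x,y)=\exp\big(-c(x)-c(y)-V(y-x)\big).
\]
Then $q=1$ on the edges of $\eta$. We claim that $q$ is summable over all other
pairs.

Pairs of two $p$-vertices have $q\le e^{-x^4-y^4}$. In any other pair, let $f_j$
be the $f$-vertex of largest index and let $z$ be the other vertex. If
$|z|\ge10^j/2$, then $z$ is a $p$-vertex and $q\le\exp(Cf_j^2-z^4)$. If
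$|z|<10^j/2$, then $|z-f_j|$ lies between $\frac1210^j$ and $\frac3210^j$. It
equals some $d_i$ only if $i=j$ and $z=p_j$, which is an edge of $\eta$. For the
remaining $z$ we get $q\le\exp(2Cf_j^2-f_j^4/16)$. These bounds are summable,
which proves the claim.

For a rearrangement $\si$ of $\eta$ the terms $c$ cancel, so
$W(\si/\eta)=\prod_xq(x,\si x)$. Hence
\[
\sum_\si W(\si/\eta)\le\prod_x\Big(1+\sum_{y\neq\eta x}q(x,y)\Big)<\infty .
\]
After normalization these weights satisfy \eqref{transport}, so they define a
Gibbs measure. Its flow is zero, because $\eta$ preserves $[0,\infty)$. It has
an atom at $\eta$, and the shifts of $\eta$ are all distinct because its jump
lengths are unbounded. So it is not stationary.

For the second example, place each $f_j$ on the opposite side of $-\frac12$ from
$p_j$. The estimates are unchanged, and now every jump of $\eta$ passes over
$-\frac12$.
\end{proof}

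\end{document}
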